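\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Law}{Law}

\title[Optimal Brownian stopping by one reflection]{Uniqueness of optimal Brownian stopping between radial distributions, by one reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

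\begin{abstract}
Ghoussoub, Kim and Lim proved that, for suitable radial probability measures $\mu,\nu$ on $\R^d$, $d\ge3$, and for $0<\alpha\neq2$, exactly one stopping time minimizes (or maximizes) $\E|B_0-B_\tau|^\alpha$ subject to $B_0\sim\mu$ and $B_\tau\sim\nu$, and that it is not randomized. We give a short proof which uses neither duality nor the monotonicity principle. If two optimal times disagreed on the same Brownian path, then cutting one piece out of the path and reflecting the next would give a better stopping time. The proof also removes two regularity assumptions on $\mu$, and it recovers the description of the optimizer as the hitting time of a union of spherical caps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Fix probability measures $\mu$ and $\nu$ on $\R^d$, and let $B$ be a Brownian motion with $B_0\sim\mu$. Write $\T(\mu,\nu)$ for the set of possibly randomized stopping times $\tau$ with $B_\tau\sim\nu$ and $\E\tau<\infty$. For $\alpha>0$ we study the problem
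\begin{equation}\label{opt}
\text{minimize or maximize}\quad \E|B_0-B_\tau|^\alpha\quad\text{over}\quad\tau\in\T(\mu,\nu).
\end{equation}
A \emph{randomized} stopping time may consult an independent uniform random variable as well as the past of $B$. Two such times are identified if they have the same conditional law given $B$, and a time is \emph{non-randomized} if this law is almost surely a Dirac mass. For $\alpha=2$ all elements of $\T(\mu,\nu)$ have the same cost. For other exponents one asks whether the optimizer is unique and non-randomized.

Finding an element of $\T(\mu,\nu)$ is the Skorokhod embedding problem, surveyed by Ob{\l}{\'o}j \cite{Ob}. Hobson \cite{Ho} explained the optimality of Root's embedding by a heuristic swapping of paths, and Beiglb\"ock--Cox--Huesmann \cite{BCH} developed this into their general \emph{monotonicity principle}. In higher dimensions, Ghoussoub--Kim--Palmer \cite{GKP,GKP2} proved attainment in the dual problem and deduced uniqueness under a stochastic twist condition. Their results cover the minimization with $\alpha=1$ for marginals with continuous densities.

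For measures that are \emph{radial}, that is, invariant under all orthogonal maps, Ghoussoub--Kim--Lim \cite[Theorem 1.1]{GKL} treated every $\alpha\ne2$. Our purpose is to give a simple proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
Let $d\ge3$ and $0<\alpha\ne2$. Let $\mu,\nu$ be compactly supported radial probability measures on $\R^d$ with $\mu(\{0\})=0$ and $\T(\mu,\nu)\neq\emptyset$.
\begin{enumerate}[\rm(i)]
\item If $\mu\wedge\nu=0$, then each of the two problems in \eqref{opt} has exactly one solution among randomized stopping times. This solution is non-randomized and almost surely positive.
\item If $\alpha\le1$, then the minimization problem has exactly one solution among randomized stopping times, whatever $\mu\wedge\nu$ is. This solution stops the mass $\mu\wedge\nu$ at time $0$ and is randomized at no other time.
\end{enumerate}
\end{theorem}

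In \cite{GKL} it is also assumed that $\mu\in H^{-1}(\R^d)$ and $\mu(\partial\supp\mu)=0$. The earlier preprint \cite{GKL0} states the result without these two conditions, but it relies on an argument which \cite[Remark 2.8]{GKL} presents only as an idea of proof. That remark expresses the expectation that the conditions are unnecessary.

We also recover the barrier described in \cite[Remark 2.12]{GKL}. Put $\eps=1$ for the minimization with $\alpha<2$ and for the maximization with $\alpha>2$, and put $\eps=-1$ in the other two cases.

\begin{theorem}\label{thm:barrier}
Let $\tau$ be the optimizer in either part of Theorem \ref{thm:main}. There is a Borel set $\cU\subset\R^d\times\R^d$ such that
\[
\tau=\inf\{t>0: B_t\in\cU_{B_0}\}\quad\text{a.s.\ on }\{\tau>0\}.
\]
Each section $\cU_x$ is a union of sets of the form $\{z:|z|=r,\ \eps\langle x,z\rangle>a\}$, and $\cU_{Mx}=M\cU_x$ for every orthogonal matrix $M$.
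\end{theorem}

The proof in \cite{GKL}, the only earlier one known to us, derives a radial monotonicity principle from the dual attainment theorem of \cite{GKP}. It combines this with a variational analysis of extremal gain functions over measures in subharmonic order. For part (ii) it also uses the monotonicity principle of \cite{BCH}. We need none of these, and use only textbook facts about Brownian motion \cite{RY}.

The idea is to run two optimal times on the \emph{same} path. Suppose that one stops at a point $y$ while the other goes on. The path immediately returns to the sphere $\{|z|=|y|\}$ at a point $z$ from which it is more expensive to continue than from $y$. We stop the second particle at $z$, and let the first one continue from $y$ along the mirror image of the remaining path. The terminal radii are merely exchanged, and the cost strictly improves. Since this competitor is explicit, no dual optimizer or monotone set of paths has to be constructed.

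Several ingredients are borrowed. Exchanging the futures of a stopped and a continuing path is the idea of \cite{Ho,BCH}. Its radial form, the spherical caps, and the observation that a path starting on the rim of a cap enters it at once all come from \cite{GKL}, whose Lemma 2.9 also uses a reflection in a hyperplane. Averaging over the orthogonal group is taken from Lim \cite{Lim}, and our treatment of the common mass is a direct version of the argument in \cite{Lim} and \cite[Proposition 2.3]{GKL}. The mirror coupling is classical, see Lindvall--Rogers \cite{LR}. Comparing two embeddings on one path goes back to Loynes \cite{Lo}. What we add is the exchange along a single path, together with a pathwise comparison of costs under the mirror coupling.

Section \ref{sec:unique} proves Theorem \ref{thm:main}, with three routine facts checked in the appendix. Section \ref{sec:barrier} proves Theorem \ref{thm:barrier} and is not needed for Theorem \ref{thm:main}.

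\section{Uniqueness of optimal stopping times for radial marginals}\label{sec:unique}

From now on $d,\alpha,\mu,\nu$ are as in Theorem \ref{thm:main}. We treat both problems as the minimization of $\E\,c(B_0,B_\tau)$, where $c(x,y)=\pm|x-y|^\alpha$, and denote the infimum by $m$. The function
\[
\ell(x,y):=\tfrac12\Delta_yc(x,y)=\pm\tfrac12\alpha(\alpha+d-2)\,|x-y|^{\alpha-2}
\]
is strictly decreasing in $|x-y|$ if $\eps=1$, and strictly increasing if $\eps=-1$. It may be infinite at $y=x$.

Filtrations satisfy the usual conditions, and $\F_0$ may contain more than the starting point. A \emph{stopped Brownian motion} $(B,\tau)$ consists of an $(\F_t)$-Brownian motion in $\R^d$ and an $(\F_t)$-stopping time with $\E\tau<\infty$, on any filtered probability space. This is the same notion as a randomized stopping time of finite mean. Indeed, $\P(\tau\le t\mid B)$ depends only on the path up to time $t$. Define the \emph{rule} of $\tau$ by
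\[
q(\omega,u):=\inf\{t\ge0:\P(\tau\le t\mid B=\omega)\ge u\},\qquad 0<u<1.
\]
If $\xi$ is uniform on $(0,1)$, $\F_0$-measurable and independent of $B$, then $q(B,\xi)$ is a stopping time and $(B,q(B,\xi))$ has the law of $(B,\tau)$. In particular, several randomized stopping times can be run on one Brownian motion.

A pair $(X,Y)$ of random points is called \emph{attainable} if it has the law of $(B_0,B_\tau)$ for some stopped Brownian motion with $B_0\sim\mu$. The following facts are standard, and are proved in the appendix.

\begin{lemma}\label{lem:standard}
Let $(W,\zeta)$ be a stopped Brownian motion and $X$ an $\F_0$-measurable point.
\begin{enumerate}[\rm(a)]
\item \emph{(Concatenation.)} If $(X,W_0)$ is attainable, then so is $(X,W_\zeta)$.
\item \emph{(Dynkin's formula.)} If $X$ and $W_\zeta$ are bounded, then
\[
\E\big[c(X,W_\zeta)-c(X,W_0)\big]=\E\int_0^\zeta\ell(X,W_t)\,dt,
\]
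and both sides are finite.
\item \emph{(Existence.)} The infimum $m$ is attained in $\T(\mu,\nu)$.
\end{enumerate}
\end{lemma}

We shall also use that, for any $\F_0$-measurable line $L$ through $B_0$,
\begin{equation}\label{polar}
\text{a.s.}\quad B_t\notin L\quad\text{for all }t>0.
\end{equation}
This holds because the projection of $B-B_0$ along $L$ is a Brownian motion in dimension $d-1\ge2$, which never returns to $0$.

\subsection{Symmetrization and the common mass}

Because the marginals are radial, a competitor only has to reproduce the law of the terminal radius. Let $\bar\nu$ be the image of $\nu$ under $y\mapsto|y|$.

\begin{lemma}\label{lem:sym}
If $(X_1,Y_1)$ and $(X_2,Y_2)$ are attainable and $\Law|Y_1|+\Law|Y_2|=2\bar\nu$, then
\[
\E\,c(X_1,Y_1)+\E\,c(X_2,Y_2)\ge2m.
\]
\end{lemma}

\begin{proof}
Realize the two pairs by stopping times of one Brownian motion $B$. At time $0$, independently of everything else, choose one of the two times by a fair coin and call it $\tau$, and draw an orthogonal matrix $M$ from Haar measure. Then $(MB,\tau)$ is a stopped Brownian motion and $MB_0\sim\mu$. The law of $MB_\tau$ is radial and $|MB_\tau|\sim\bar\nu$, so $MB_\tau\sim\nu$. Since $c(Mx,My)=c(x,y)$, the cost of this embedding is half the sum in the statement.
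\end{proof}

We call two pairs \emph{jointly optimal} if they satisfy the hypotheses of Lemma \ref{lem:sym} and equality holds. As a first use of the lemma, we determine what an optimizer does at time $0$.

\begin{proposition}\label{prop:stay}
In either part of Theorem \ref{thm:main}, every optimal $\tau$ satisfies $\P(\tau=0\mid B)=p(B_0)$, where $p\mu=\mu\wedge\nu$.
\end{proposition}

\begin{proof}
Since $\{\tau=0\}\in\F_0$, we have $\P(\tau=0\mid B)=p(B_0)$ for some Borel function $p$. The measure $p\mu$ is dominated by both $\mu$ and $\nu$, so $\eta:=\mu\wedge\nu-p\mu\ge0$. This settles part (i).

In part (ii), let $\pi=\Law(B_0,B_\tau)$. By \eqref{polar}, the restriction of $\pi$ to $\{x\ne y\}$ has second marginal $\nu-p\mu\ge\eta$. It therefore dominates a measure $\pi'$ with second marginal $\eta$. Add the image of $\pi'$ under $(x,y)\mapsto(x,y,y)$ to any coupling of $\pi-\pi'$ with $\mu-\eta$. This gives the law of a triple $(X,Y,B_0)$ with
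\[
(X,Y)\sim\pi,\qquad B_0\sim\mu,\qquad \P(X\ne Y=B_0\in\cdot\,)\ge\eta.
\]
Put the triple in $\F_0$, run $B$ from $B_0$, and stop it by the rule of $\tau$ with an independent uniform variable. The event $A=\{X\neq Y=B_0,\ \tau>0\}$ lies in $\F_0$, and $\P(A)\ge\int(1-p)\,d\eta$.

Now exchange the two endpoints $Y$ and $B_\tau$ on $A$. The resulting pairs are
\[
\big(X,\;Y+B_{\tau\one_A}-B_0\big)\qquad\text{and}\qquad\big(B_0,\;B_{\tau\one_{A^c}}\big).
\]
Both are attainable, the first by Lemma \ref{lem:standard}(a). The total cost before the exchange was $2m$, so Lemma \ref{lem:sym} gives
\[
\E\Big[\one_A\big(|X-B_\tau|^\alpha-|X-B_0|^\alpha-|B_0-B_\tau|^\alpha\big)\Big]\ge0.
\]
On $A$, the point $B_\tau$ is off the line through $X$ and $B_0$, by \eqref{polar}. The strict triangle inequality and $\alpha\le1$ then make the expression in parentheses negative. Hence $\P(A)=0$, and $\eta$ is concentrated on $\{p=1\}$. As $\eta\le(1-p)\mu$, we get $\eta=0$.
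\end{proof}

\subsection{Two lemmas on spherical caps}

As in \cite{GKL}, consider the cap
\[
U_x^y:=\{z\in\R^d:\ |z|=|y|,\ \eps\langle x,z-y\rangle>0\}.
\]
The first lemma says that a particle which started at $x$ moves more cheaply from $y$ than from any point of this cap.

\begin{lemma}\label{lem:mirror}
Let $Z$ be a Brownian motion and let $x,y$ be $\F_0$-measurable points with $Z_0\in U_x^y$. There are a Brownian motion $W$ in the same filtration, with $W_0=y$ and $|W_t|=|Z_t|$ for all $t$, and a stopping time $\theta>0$ such that
\[
\ell(x,W_t)<\ell(x,Z_t)\quad\text{for }t<\theta,\qquad W_t=Z_t\quad\text{for }t\ge\theta.
\]
\end{lemma}

\begin{proof}
Let $n=Z_0-y$, so that $\eps\langle x,n\rangle>0$, and let $S$ be the reflection in the hyperplane $n^\perp$. From $|Z_0|=|y|$ we get $\langle Z_0,n\rangle=|n|^2/2>0$ and $SZ_0=y$. Let $\theta$ be the first time $Z$ hits $n^\perp$. Put $W_t=SZ_t$ for $t\le\theta$ and $W_t=Z_t$ for $t\ge\theta$. Then $|W_t|=|Z_t|$, and $W$ is a Brownian motion by L\'evy's characterization. For $t<\theta$, the difference
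\[
|x-W_t|^2-|x-Z_t|^2=2\langle x,Z_t-SZ_t\rangle=\frac{4\langle x,n\rangle\langle Z_t,n\rangle}{|n|^2}
\]
is nonzero and has sign $\eps$. The strict monotonicity of $\ell$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:rim}
If $x,y$ are linearly independent, then Brownian motion started at $y$ almost surely visits $U_x^y$ at arbitrarily small positive times.
\end{lemma}

\begin{proof}
Let $w$ be a Brownian motion started at $0$. By linear independence, the conditions
\[
\langle y,w_1\rangle<0<\langle y,w_2\rangle,\qquad \eps\langle x,w_t\rangle>0\quad\text{for all }t\in[1,2]
\]
define a nonempty open set of paths, which therefore has probability $\gamma>0$. For a path in this set and all small $h>0$, the function
\[
|y+hw_t|^2-|y|^2=2h\langle y,w_t\rangle+h^2|w_t|^2
\]
changes sign on $[1,2]$, and at a zero we have $y+hw_t\in U_x^y$. By scaling and Fatou's lemma, the probability that Brownian motion from $y$ visits $U_x^y$ by time $2h^2$ has limit at least $\gamma$ as $h\downarrow0$. Blumenthal's zero--one law gives the claim.
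\end{proof}

\subsection{Exchanging the futures of two particles}

In the next statement, one particle has stopped at $Y$ by time $\sigma$, and another with the same starting point follows $B$ until time $\tau$.

\begin{proposition}\label{prop:exchange}
Let $(B,\tau)$ be a stopped Brownian motion, $\sigma\le\tau$ a stopping time, and $Y$ an $\F_\sigma$-measurable point. If $(B_0,Y)$ and $(B_0,B_\tau)$ are jointly optimal, then almost surely
\[
B_t\notin U_{B_0}^Y\quad\text{for all }t\in[\sigma,\tau).
\]
\end{proposition}

\begin{proof}
Write $X=B_0$, fix $\delta>0$, and set
\[
\rho=\tau\wedge\inf\{t\ge\sigma:\ |B_t|=|Y|,\ \eps\langle X,B_t-Y\rangle\ge\delta\},\qquad \zeta=\tau-\rho,\qquad Z_t=B_{\rho+t}.
\]
Since $\delta$ is arbitrary, it suffices to show that $\zeta=0$ a.s.

In the filtration $(\F_{\rho+t})_t$, the pair $(Z,\zeta)$ is a stopped Brownian motion, and $X$, $Y$ and the event $\{\zeta>0\}$ are known at time $0$. On $\{\zeta>0\}$ we have $Z_0\in U_X^Y$, and we let $W$ be the process of Lemma \ref{lem:mirror}. On $\{\zeta=0\}$ we put $W=Y+Z-Z_0$. Then $(W,\zeta)$ is a stopped Brownian motion with $W_0=Y$.

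Replace the endpoints $Y=W_0$ and $B_\tau=Z_\zeta$ by $W_\zeta$ and $B_\rho=Z_0$. The pair $(X,B_\rho)$ is attainable by definition, and $(X,W_\zeta)$ is attainable by Lemma \ref{lem:standard}(a). On $\{\zeta=0\}$ nothing has changed. On $\{\zeta>0\}$ the two radii have been exchanged, since $|W_\zeta|=|B_\tau|$ and $|B_\rho|=|Y|$. So Lemma \ref{lem:sym} applies to the new pairs, and all the points involved are bounded. Joint optimality of the old pairs and Lemma \ref{lem:standard}(b) give
\begin{align*}
0&\le\E\big[c(X,W_\zeta)+c(X,Z_0)\big]-\E\big[c(X,W_0)+c(X,Z_\zeta)\big]\\
&=\E\int_0^\zeta\big(\ell(X,W_t)-\ell(X,Z_t)\big)\,dt.
\end{align*}
By Lemma \ref{lem:mirror}, the last integral is strictly negative on $\{\zeta>0\}$. Hence $\zeta=0$ a.s.
\end{proof}

\subsection{Two optimal times on one path}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
An optimizer exists by Lemma \ref{lem:standard}(c). Take the rules of two optimizers, possibly the same one twice, and run them on one Brownian motion $B$ with independent uniform variables. Call the resulting times $\tau_1,\tau_2$, and put
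\[
\sigma=\tau_1\wedge\tau_2,\qquad\tau=\tau_1\vee\tau_2.
\]
The points $B_\sigma,B_\tau$ are $B_{\tau_1},B_{\tau_2}$ in some order, so $(B_0,B_\sigma)$ and $(B_0,B_\tau)$ are jointly optimal. By Proposition \ref{prop:exchange} with $Y=B_\sigma$, the path avoids $U_{B_0}^{B_\sigma}$ during $[\sigma,\tau)$.

On $\{\sigma>0\}$, the vectors $B_0$ and $B_\sigma$ are linearly independent, by $\mu(\{0\})=0$ and \eqref{polar}. By the strong Markov property and Lemma \ref{lem:rim}, the path then visits $U_{B_0}^{B_\sigma}$ arbitrarily soon after $\sigma$. So $\tau=\sigma$ on this event, that is,
\begin{equation}\label{agree}
\tau_1=\tau_2\quad\text{a.s.\ on }\{\tau_1>0,\ \tau_2>0\}.
\end{equation}

Given $B$, the times $\tau_1$ and $\tau_2$ are independent. By Proposition \ref{prop:stay}, each vanishes with conditional probability $p(B_0)$, where $p=d(\mu\wedge\nu)/d\mu$. If $p(B_0)<1$, condition further on both being positive. They remain independent, and they are equal by \eqref{agree}, so both equal one constant $T(B)$. Thus $\tau_1$ and $\tau_2$ have the same conditional law given $B$, namely
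\[
p(B_0)\,\delta_0+(1-p(B_0))\,\delta_{T(B)}.
\]
This proves uniqueness in both parts, and shows that randomization can occur only at time $0$. In part (i) we have $p=0$, so the optimizer is positive and non-randomized.
\end{proof}

\begin{remark}
The assumption $d\ge3$, rather than $d\ge2$, is used only through \eqref{polar}. Part (i) holds with the same proof for any cost $c(x,y)=f(|x-y|)$ of class $C^2$ on $\R^d\times\R^d$ such that $\Delta_yc$ is a strictly monotone function of $|x-y|$.
\end{remark}

\section{The optimal stopping time as the hitting time of a barrier}\label{sec:barrier}

The barrier will be the union of all the caps that the optimally stopped path avoids.

\begin{proof}[\bf Proof of Theorem \ref{thm:barrier}]
Let $\P^x$ be the conditional law of $(B,\tau)$ given $B_0=x$, and let orthogonal matrices act on such laws through the path. By uniqueness, $(MB,\tau)$ has the law of $(B,\tau)$ for each orthogonal $M$. We may therefore replace $\P^x$ by the Haar average of $M^{-1}\P^{Mx}$, and assume that $\P^{Mx}=M\P^x$ for all $M$ and $x$.

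Say that the cap $C(x,r,a)=\{z:|z|=r,\ \eps\langle x,z\rangle>a\}$ is \emph{avoided} if
\[
\P^x\big(B_t\in C(x,r,a)\text{ for some }t\in(0,\tau)\big)=0.
\]
The condition in parentheses defines an $F_\sigma$ set of $(x,r,a,B,\tau)$, so this probability is Borel in $(x,r,a)$. Let $R(x,a)$ be the set of $r$ for which $C(x,r,a)$ is avoided. The union of all avoided caps is
\[
\cU_x:=\bigcup_{a\in\mathbb Q}\{z:\ |z|\in R(x,a),\ \eps\langle x,z\rangle>a\}.
\]
These are the sections of a Borel set $\cU$, and $\cU_{Mx}=M\cU_x$.

First we show that the path does not meet $\cU_{B_0}$ during $(0,\tau)$. Fix $a\in\mathbb Q$ and a point $x$ such that $B$ is a Brownian motion from $x$ under $\P^x$. Let $D$ consist of a countable dense subset of $R=R(x,a)$ and the countably many points of $R$ that are isolated in $R$ from at least one side. Every nondegenerate interval that meets $R$ also meets $D$. Almost surely, $|B|$ is constant on no time interval, and during $(0,\tau)$ the path misses all the caps $C(x,r,a)$ with $r\in D$.

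Suppose that such a path had $|B_t|\in R$ and $\eps\langle x,B_t\rangle>a$ for some $t\in(0,\tau)$. The inequality would persist on an open interval $I\subset(0,\tau)$ containing $t$. The range of $|B|$ on $I$ would be a nondegenerate interval meeting $R$, and hence $D$. The path would then visit $C(x,r,a)$ for some $r\in D$, a contradiction.

It remains to show that, on $\{\tau>0\}$, the path meets $\cU_{B_0}$ arbitrarily soon after $\tau$. Add to $\F_0$ a point $Y$, built from $B_0$ and an independent uniform variable, such that $(B_0,Y)$ has the law of $(B_0,B_\tau)$. These two pairs are jointly optimal, and $Y$ is independent of $(B,\tau)$ given $B_0$. By Proposition \ref{prop:exchange} with $\sigma=0$ and Fubini's theorem, the cap $U_{B_0}^Y$ is almost surely an avoided cap. By equality in law so is $U_{B_0}^{B_\tau}$, which is therefore contained in $\cU_{B_0}$. Now apply \eqref{polar}, Lemma \ref{lem:rim} and the strong Markov property at $\tau$.
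\end{proof}

\section{Appendix: Standard facts on stopped Brownian motions}

\begin{proof}[\bf Proof of Lemma \ref{lem:standard}]
(a) Let $q(x,\omega,\cdot)$ be the quantile function of the conditional law of $\zeta$ given $(X,W)=(x,\omega)$. Note that $\P(\zeta\le t\mid X,W)$ depends only on $X$ and on $W$ up to time $t$. Take a stopped Brownian motion $(B,\sigma)$, with filtration $(\mathcal G_t)$, such that $(B_0,B_\sigma)$ has the law of $(X,W_0)$. Add to $\mathcal G_0$ an independent uniform variable $\xi$. By the strong Markov property, $(B_0,B_{\sigma+\cdot})$ has the law of $(X,W)$. So $\zeta'=q(B_0,B_{\sigma+\cdot},\xi)$ is a stopping time of $(\mathcal G_{\sigma+t})_t$, and $(B_0,B_{\sigma+\cdot},\zeta')$ has the law of $(X,W,\zeta)$. Hence $\sigma+\zeta'$ is an integrable $(\mathcal G_t)$-stopping time, and $(B_0,B_{\sigma+\zeta'})$ has the law of $(X,W_\zeta)$.

(b) Since $\E\zeta<\infty$, we have $W_{t\wedge\zeta}=\E[W_\zeta\mid\F_t]$, so the stopped path is uniformly bounded. For $s,r>0$ let $\zeta_{s,r}=\zeta\wedge\inf\{t\ge s:|W_t-X|\le r\}$. Between $s\wedge\zeta$ and $\zeta_{s,r}$, the first two derivatives of $c(X,\cdot)$ are bounded along the path, and It\^o's formula gives
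\[
\E\big[c(X,W_{\zeta_{s,r}})-c(X,W_{s\wedge\zeta})\big]=\E\int_{s\wedge\zeta}^{\zeta_{s,r}}\ell(X,W_t)\,dt.
\]
As $W$ does not visit $X$ at positive times, $\zeta_{s,r}\uparrow\zeta$ when $r\downarrow0$. Let $r\downarrow0$ and then $s\downarrow0$. The left side converges by bounded convergence. The right side converges by monotone convergence, since $\ell$ has constant sign.

(c) This is the usual compactness argument; compare \cite{BC,BCH}. Every $\tau\in\T(\mu,\nu)$ satisfies $\E\tau=\frac1d\big(\int|y|^2d\nu-\int|x|^2d\mu\big)$. The laws of $(B,\tau)$ on $C(\R_+;\R^d)\times\R_+$ are therefore tight. Consider a weak limit of a minimizing sequence. The map $(\omega,t)\mapsto(\omega_0,\omega_t)$ is continuous, and $c$ is continuous on the compact set $\supp\mu\times\supp\nu$. So in the limit $B_0\sim\mu$, $B_\tau\sim\nu$, and the cost is $m$. Also $\E\tau<\infty$ by Fatou's lemma.

For each $t$, the process $B_{t+\cdot}-B_t$ is still a standard Brownian motion independent of $(B_{\cdot\wedge t},\tau\wedge t)$, because both are continuous functions of $(B,\tau)$. Thus $(B,\tau)$ is a stopped Brownian motion for the usual augmentation of the filtration generated by $(B_{\cdot\wedge t},\tau\wedge t)$, $t\ge0$.
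\end{proof}

\end{document}
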